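# Circular caps and the stability of the polygonal isoperimetric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indrei and Nurbekyan proved that the isoperimetric deficit of an $n$-gon controls the variance of its sides, the variance of its radii, and the area gained by convexifying it. We give a one-page proof whose only analytic tool is Parseval's formula. We replace every side by a circular arc of central angle $2\pi/n$. Hurwitz's Fourier computation for the resulting curve then writes the deficit of the polygon exactly as a sum of squares, and all three estimates follow. The proof applies directly to self-crossing polygons and gives an explicit constant of the optimal order $n^2$.

## 1. Introduction

Let $n\ge3$. An *$n$-gon* $P$ is a closed polygonal path with vertices $z_0,z_1,\dots,z_n=z_0$ in $\mathbb C$. It may cross itself, and vertices may coincide. Its side lengths, perimeter, barycenter and radii are
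$$
\ell_j=|z_j-z_{j-1}|,\qquad L=\sum_{j=1}^n\ell_j,\qquad g=\frac1n\sum_{j=1}^n z_j,\qquad r_j=|z_j-g|.
$$
The variances of the sides and of the radii are
$$
\sigma_s^2=\frac1n\sum_{j=1}^n\Big(\ell_j-\frac Ln\Big)^2,\qquad
\sigma_r^2=\min_{x\in\mathbb R}\ \frac1n\sum_{j=1}^n(r_j-x)^2 .
$$

The signed area of a closed piecewise smooth curve $\gamma$ is $\mathcal A(\gamma)=\frac12\operatorname{Im}\int_\gamma\bar z\,dz$. The area of $P$ is $F(P)=|\mathcal A(P)|$, which is the enclosed area when $P$ is simple. Section 3 covers the other usual meanings of area for self-crossing polygons. Put
$$
\alpha=\frac\pi n,\qquad c_n=4n\tan\alpha,\qquad \delta=L^2-c_nF(P).
$$

Finally, $\tau(P)$ is the sum of the area increments along a sequence of Erdős–Nagy flips that turns $P$ into a convex polygon $P_c$ (see [IN, T]). The sum telescopes, so
$$
\tau(P)=F(P_c)-F(P).
$$
A flip reflects part of the polygon, so $P_c$ is an $n$-gon of perimeter $L$. We use nothing else about flips.

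The main theorem of Indrei and Nurbekyan [IN, Theorem 1.1] says that there is a constant $C(n)$ such that every $n$-gon satisfies
$$
\tau(P)+\sigma_s^2+\sigma_r^2\le C(n)\,\delta. \tag{1}
$$

### Previous proofs

The proof in [IN] reduces to convex polygons by flips. It bounds $\sigma_s$ by a compactness argument, a Taylor expansion on a constraint manifold, and a spectral comparison of two $2n\times2n$ Hessians. For the radii it quotes the inequality of Fisher, Ruoff and Shilleto [FRS],
$$
8n^2\sin^2\!\alpha\;\sigma_r^2\le\delta+n^2\sigma_s^2. \tag{2}
$$
The constant is not explicit. For convex polygons, Indrei [I] later avoided (2) and also controlled the central angles, using the same Hessian analysis.

The simplest previous proof that we know is due to Bogosel [B]. It treats simple polygons, in five steps:

1. Convexify by the Erdős–Nagy theorem.
2. Invoke the existence and maximality of the cyclic polygon with given sides.
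3. Locate the minimizers of a trigonometric function on a simplex by varying two angles at a time.
4. Compare the resulting candidates by a concavity lemma.
5. Quote (2).

Bogosel obtains the best constant in the side estimate for each $n$. He also proves that the best $C(n)$ has order $n^2$. Related estimates in Hausdorff distance appear in [CM] and [W, Theorem 6.2].

### What is new

**Theorem 1.** *Every $n$-gon $P$, $n\ge3$, has the following properties.*

*(a) $\sigma_s^2\le\dfrac{3}{2\pi^2}\,\delta$.*

*(b) $F(Q)-F(P)\le\dfrac{\delta}{4\pi}$ for every $n$-gon $Q$ of perimeter $L$. In particular, $\tau(P)\le\dfrac\delta{4\pi}$.*

*(c) There is a convex regular $n$-gon of perimeter $L$, with consecutive vertices $w_1,\dots,w_n$, such that*
$$
\sigma_r\le\max_j|z_j-w_j|\le\frac{n+2}{4}\sqrt\delta .
$$

*Consequently, (1) holds with $C(n)=n^2/4$.*

The main contribution is the proof, which derives everything from the single identity (5) below. It uses no reduction to convex or cyclic polygons, no compactness and no minimization. It assumes neither (2) nor any isoperimetric inequality. The statement also goes beyond (1): the constant is explicit for self-crossing polygons too, and (c) locates each vertex.

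Two ingredients are classical. The Fourier computation (4) is Hurwitz's [H], and using its remainder to compare a curve with a circle is standard (see [G]). Gluing circular segments to the sides of a polygon is familiar from the argument, associated with Steiner, that cyclic polygons maximize area. In that argument the segments all have the same *radius*. Here they all have the same *angle*. The new length then depends only on $\sum\ell_j$ and the added area only on $\sum\ell_j^2$, which is how the variance appears.

## 2. Proof of Theorem 1

The case $L=0$ is trivial, so assume $L>0$. After a reflection we may assume $\mathcal A(P)=F(P)$.

### The identity

Replace each nonzero side by the counterclockwise circular arc from $z_{j-1}$ to $z_j$ with central angle $2\alpha$. Call the resulting closed curve $\gamma$. The $j$-th arc has radius $\rho_j=\ell_j/(2\sin\alpha)$ and length $2\alpha\rho_j$. So $\gamma$ has length $2\pi R$, where
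$$
R=\frac{L}{2n\sin\alpha}
$$
is the circumradius of the regular $n$-gon of perimeter $L$.

The $j$-th arc, followed by its reversed chord, is the positively oriented boundary of a circular segment of area $(\alpha-\sin\alpha\cos\alpha)\rho_j^2$. Signed area is a line integral, so these areas add to $\mathcal A(P)$ regardless of overlaps or crossings. Since $\sum\rho_j^2=nR^2+n\sigma_s^2/(4\sin^2\alpha)$,
$$
\mathcal A(\gamma)=F(P)+n(\alpha-\sin\alpha\cos\alpha)\Big(R^2+\frac{\sigma_s^2}{4\sin^2\alpha}\Big).
$$
Multiply by $c_n$, and use $n\alpha=\pi$ and $c_n\,nR^2\sin\alpha\cos\alpha=L^2$. This gives
$$
\delta=K_n\sigma_s^2+c_n\big(\pi R^2-\mathcal A(\gamma)\big),
\qquad K_n=n^2\Big(\frac{2\alpha}{\sin2\alpha}-1\Big). \tag{3}
$$

Parametrize $\gamma$ on $[0,2\pi]$ with constant speed $R$ and $\gamma(0)=z_0$. The curve is closed and piecewise smooth, so $\gamma(t)=\sum_{k\in\mathbb Z}a_ke^{ikt}$ with absolute convergence, and $\gamma'$ has Fourier coefficients $ika_k$. Parseval's formula gives
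$$
R^2=\frac1{2\pi}\int_0^{2\pi}|\gamma'|^2dt=\sum_kk^2|a_k|^2,
\qquad
\mathcal A(\gamma)=\frac12\operatorname{Im}\int_0^{2\pi}\bar\gamma\gamma'\,dt=\pi\sum_kk|a_k|^2. \tag{4}
$$
Substituting into (3), we obtain
$$
\boxed{\ \delta=K_n\,\sigma_s^2+\pi c_n\,D,\qquad D=\sum_{k\ne0,1}k(k-1)|a_k|^2.\ } \tag{5}
$$

Every term on the right is nonnegative. We have $c_n\ge4\pi$ because $\tan\alpha\ge\alpha$. We have $K_n\ge2\pi^2/3$ because $x/\sin x\ge1+x^2/6$ on $(0,\pi)$, as follows from $\sin x\le x-x^3/6+x^5/120$. Hence
$$
\sigma_s^2\le\frac{3\delta}{2\pi^2},\qquad D\le\frac{\delta}{4\pi^2}. \tag{6}
$$

### Parts (a) and (b)

The first inequality in (6) is (a). In particular, every $n$-gon has nonnegative deficit. Applied to $Q$, this says $F(Q)\le L^2/c_n$. Therefore $F(Q)-F(P)\le\delta/c_n\le\delta/(4\pi)$, which is (b).

### Part (c)

Translate and rotate so that $a_0=0$ and $a_1\ge0$, and put $w_j=Re^{2ij\alpha}$.

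*The curve is close to a circle.* For $k\neq0,1$ we have $k^2\le2k(k-1)$, and $\sum_{k\ne0,1}\frac1{k(k-1)}=2$. By (4), $a_1\le R$. Using (4) again, and then Cauchy–Schwarz, we get
$$
(R-a_1)^2\le R^2-a_1^2=\sum_{k\ne0,1}k^2|a_k|^2\le2D,
\qquad \sum_{k\ne0,1}|a_k|\le\sqrt{2D}.
$$
By (6), it follows that for every $t$,
$$
|\gamma(t)-Re^{it}|\le2\sqrt{2D}\le\tfrac12\sqrt\delta. \tag{7}
$$

*The vertices are almost equally spaced along the curve.* We have $z_j=\gamma(t_j)$, where $Rt_j=\frac{\alpha}{\sin\alpha}(\ell_1+\dots+\ell_j)$. The numbers $\ell_m-L/n$ sum to zero, so each of their partial sums has modulus at most $\frac12\sum_m|\ell_m-L/n|\le\frac n2\sigma_s$. Also $\alpha/\sin\alpha\le\frac54$ since $\alpha\le\pi/3$, and $\sigma_s\le\frac25\sqrt\delta$ by (6). Thus
$$
|Re^{it_j}-w_j|\le R\,|t_j-2j\alpha|
=\frac\alpha{\sin\alpha}\Big|\sum_{m=1}^j\Big(\ell_m-\frac Ln\Big)\Big|
\le\frac n4\sqrt\delta. \tag{8}
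$$
Adding (7) and (8) gives $|z_j-w_j|\le\frac{n+2}4\sqrt\delta$.

*The radii.* Put $e_j=z_j-w_j$. Since $\sum w_j=0$, the mean of the $e_j$ is $g$. Moreover, $|r_j-R|=\big||z_j-g|-|w_j|\big|\le|e_j-g|$. Therefore
$$
\sigma_r^2\le\frac1n\sum_j(r_j-R)^2\le\frac1n\sum_j|e_j-g|^2\le\frac1n\sum_j|e_j|^2\le\max_j|e_j|^2 .
$$
This proves (c).

Adding the three estimates, and using $n\ge3$, gives
$$
\tau(P)+\sigma_s^2+\sigma_r^2
\le\Big(\frac1{4\pi}+\frac3{2\pi^2}+\frac{(n+2)^2}{16}\Big)\delta
\le\frac{4+(n+2)^2}{16}\,\delta\le\frac{n^2}4\,\delta.
\qquad\blacksquare
$$

The two corollaries in [IN] follow with the same constant. For convex $P$ we have $\tau(P)=0$. For simple $P$ each flip enlarges the enclosed region, so $|P\,\triangle\,P_c|=\tau(P)$.

## 3. Other meanings of area for self-crossing polygons

The proof of (1) is complete. However, [IN] does not specify a convention for the area of a self-crossing polygon, so we check that the result does not depend on the choice. Besides $|\mathcal A(P)|$, the usual choices are:

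- the integral of the absolute value of the winding number;
- the measure of the union of some or all of the bounded components of $\mathbb C\setminus P$, for example those with odd or with nonzero winding number.

For a vertex $z_p$, let $T_p$ be the sum of the unsigned areas of the triangles $z_pz_{j-1}z_j$, $1\le j\le n$. Each of these conventions satisfies
$$
F(P)\le T_p\quad\text{for every }p. \tag{9}
$$
For the first, the winding number of $P$ is almost everywhere the sum of the winding numbers of these triangles. For the second, let $x$ lie in a bounded component. The ray from $z_p$ through $x$ meets $P$ beyond $x$, so $x$ lies in one of the triangles.

**Proposition 2.** *Let $F$ be any notion of area that satisfies (9) for all $n$-gons, and define $\delta$ and $\tau$ using $F$. Then (a) and (b) of Theorem 1 hold unchanged, and (1) holds with $C(n)=25n^2$.*

*Proof.* Assume $L>0$. Fix $p$, and relabel cyclically so that $p=0$. Let $\theta_j\in[0,\pi]$ be the angle between $z_{j-1}-z_0$ and $z_j-z_0$, with $\theta_j=0$ if either vector vanishes. Unfold the fan of triangles by setting
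$$
\tilde z_j=|z_j-z_0|\,e^{i(\theta_1+\dots+\theta_j)},\qquad 0\le j\le n.
$$
Since $\tilde z_0=\tilde z_n=0$, this is an $n$-gon. It has side lengths $\ell_j$ and signed area $T_0$. By (9), its deficit in the sense of Theorem 1 is at most $\delta$. This gives (a), and (b) follows from (a) as before.

Put $\varepsilon=\frac{n+2}4\sqrt\delta$. Since $|z_j-z_0|=|\tilde z_j-\tilde z_0|$, Theorem 1(c) for the unfolded polygon shows that $|z_j-z_0|$ is within $2\varepsilon$ of $2R\sin j\alpha$. The numbers $2R\sin j\alpha$, $1\le j\le n$, have root mean square $\sqrt2R$. As $p$ was arbitrary,
$$
|M_p-\sqrt2R|\le2\varepsilon\quad\text{for all }p,
\qquad\text{where } M_p=\Big(\frac1n\sum_{j=1}^n|z_j-z_p|^2\Big)^{1/2}.
$$

Let $q=(\frac1n\sum r_j^2)^{1/2}>0$. Expanding about $g$ gives $M_p^2=r_p^2+q^2$. Thus $\sqrt2q$ is the root mean square of the $M_p$, and hence $|M_p-\sqrt2q|\le4\varepsilon$. Since $M_p\le r_p+q$,
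$$
|r_p-q|\,(r_p+q)=|M_p^2-2q^2|\le4\varepsilon\,(M_p+\sqrt2q)\le10\,\varepsilon\,(r_p+q).
$$
So $\sigma_r\le10\varepsilon$. The constant of Theorem 1 therefore grows by a factor of at most $100$. $\blacksquare$

## 4. Sharpness

**The power of $\delta$.** As observed in [IN], it is optimal. To see this directly, move one vertex of a regular $n$-gon by $t$, parallel to the chord joining its neighbors. The area is unchanged and the perimeter is a smooth even function of $t$, so $\delta=O(t^2)$. The two affected sides differ by $2|t|\cos\alpha+O(t^2)$, so $\sigma_s^2$ is at least a positive multiple of $t^2$ for small $t$. Hence the right side of (1) cannot be replaced by $o(\delta)$.

**The constants.** Bogosel [B, Corollary 2.3 and §5.1] shows that the largest $K$ such that $K\sigma_s^2\le\delta$ for all simple $n$-gons is, for $n\ge4$,
$$
n^2\Big(n-1-\frac{n\tan(\pi/n)}{\tan(\pi/(n-1))}\Big)=\frac{2\pi^2}3+O\Big(\frac1n\Big).
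$$
We do not recover this exact value, which (1) does not require. It shows, however, that $K_n$ is asymptotically optimal, and that $3/(2\pi^2)$ in Theorem 1(a) is the best constant independent of $n$.

By [B, Proposition 5.3], the order $n^2$ of $C(n)$ cannot be lowered, even for convex polygons. Hence the order $n$ in Theorem 1(c) is also optimal. We have not optimized the factor $1/4$ in $C(n)$, and Bogosel's constant for simple polygons is numerically smaller.
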